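\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\row}{\mathrm{row}}
\newcommand{\rowB}{\mathrm{row}^{\mathrm{B}}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\com}{\mathrm{com}}
\newcommand{\ddeg}{\mathrm{ddeg}}
\newcommand{\one}{\mathbf{1}}

\title[Periodic birational rowmotion]{Periodic birational rowmotion: shapes, gradings, and comparability graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the ordinary and shifted Young diagrams on which \emph{birational rowmotion} has finite order. Up to adjoining or deleting greatest elements, they are the rectangles, staircases, shifted staircases, trapezoids, and symmetric hooks. Along the way we determine the lattice octagons on which the Zamolodchikov \emph{$Y$-system} is periodic. For arbitrary posets we prove that a connected poset with finite birational rowmotion order is graded, and that finite order is a \emph{comparability invariant}. Finally, we settle Hopkins's conjecture that posets with isomorphic comparability graphs behave the same way under rowmotion of $P$-partitions: it is true for graded posets and false in general.
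\end{abstract}

\maketitle

\section{Introduction}

\emph{Birational rowmotion}, introduced by Einstein and Propp~\cite{EP}, is an invertible operator on the positive real labelings of a finite poset $P$. It tropicalizes to rowmotion of $P$-partitions, which in turn specializes to rowmotion of order ideals. Those two operators permute finite sets, but birational rowmotion has no reason to have finite order. When it does, we call $P$ \emph{periodic}.

The major examples of periodic posets come from Lie theory. Grinberg and Roby~\cite{GR1,GR2} proved that rectangles, staircases, and shifted staircases are periodic, as are graded forests. Okada~\cite{Oka} treated all minuscule posets, and Johnson and Liu~\cite{JL} treated the trapezoids. Hopkins~\cite{Hop} singled out the minuscule posets, the root posets of coincidental type, and the trapezoids as the posets on which rowmotion behaves well, and later~\cite{Hop2} proposed the heuristic that good dynamics accompanies a product formula for the order polynomial. The belief that these families are special has rested mostly on computations with small posets.

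\begin{prob}\label{prob:main}
Determine which posets are periodic.
\end{prob}

Our main result, Theorem~\ref{thm:main}, solves Problem~\ref{prob:main} for all ordinary and shifted shapes. Up to adjoining or deleting greatest elements, a periodic shape is a rectangle, a staircase, a shifted staircase, a trapezoid, or a symmetric hook. So, apart from one family of trees, the periodic shapes are exactly the ones studied in~\cite{Hop}. One can view this as a rowmotion counterpart of Haiman and Kim's characterization~\cite{HK} of the generalized staircases, the shapes on which promotion of tableaux behaves well.

The first step applies to every poset: a connected periodic poset is graded (Theorem~\ref{thm:graded}). Even for rooted trees this was left open by Dangwal, Kimble, Liang, Lou, Sagan, and Stewart~\cite{DKL}. As in~\cite{GR1}, our notion of finite order allows arbitrary labels at the top and bottom of the poset.

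For graded shapes we use the fact that a rational function takes the values $0$, $\infty$, and $-1$ equally often. Each time a ratio of neighboring labels equals $-1$, a sum in the definition of rowmotion vanishes, and this forces zeros and poles of other ratios. We show that outside of the listed families too many zeros and poles are forced. Computing degrees from singularity patterns in this way is an idea of Halburd~\cite{Hal}, and the resulting inequalities resemble the subadditive labelings with which Galashin and Pylyavskyy~\cite{GP2} classified Zamolodchikov periodic quivers. The main case of our argument classifies the periodic restrictions of the Type $A\times A$ $Y$-system to lattice octagons (Theorem~\ref{thm:octagon}).

Gradedness also governs a second theme of~\cite{Hop}. Hopkins conjectured~\cite[Conjecture~4.38]{Hop} that the orbit structure of rowmotion on $P$-partitions, together with the down-degree sums along orbits, depends only on the comparability graph of $P$. We prove this for graded posets (Theorem~\ref{thm:com}) and give a counterexample in general, already for $P$-partitions of height two (Theorem~\ref{thm:counter}). The graded case is enough to confirm his suggestion, at the end of~\cite{Hop}, that periodicity depends only on the comparability graph (Corollary~\ref{cor:com}).

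Section~\ref{sec:background} collects definitions and tools, Section~\ref{sec:general} concerns arbitrary posets, and Section~\ref{sec:shapes} proves the classification.

\section{Background}\label{sec:background}

\subsection{Posets and shapes}

All posets are finite. We write $p\lessdot q$ when $q$ covers $p$, and $\widehat P$ for $P$ with a new least element $\widehat 0$ and a new greatest element $\widehat 1$. Cover relations of $\widehat P$ are called \emph{edges}. A poset is \emph{graded} if its maximal chains all have the same length; its rank function $r$ is then $0$ on minimal elements. The \emph{comparability graph} $\com(P)$ joins the comparable pairs of elements. We use $+$ for disjoint union, $\oplus$ for ordinal sum, $[n]$ for an $n$-element chain, and $\one_X$ for the indicator function of $X$.

The \emph{ordinary shape} of a partition $\lambda$ consists of the boxes $(i,j)$ with $1\le j\le\lambda_i$. The \emph{shifted shape} of a strict partition $\lambda$ consists of the boxes with $i\le j<i+\lambda_i$. Both are ordered componentwise. The ordinary shapes $(b^a)$, $(n,n-1,\ldots,1)$, and $(k+1,1^k)$ are the \emph{rectangles}, \emph{staircases}, and \emph{symmetric hooks}. The shifted shapes $(n,n-1,\ldots,1)$ and $(n,n-2,\ldots,n-2k)$ are the \emph{shifted staircases} and \emph{trapezoids}.

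\begin{definition}
A \emph{face} of a shape $P$ is a pair $u=(i,j)$ whose two \emph{sides} $(i+1,j)$ and $(i,j+1)$ lie in $P$. Its \emph{bottom} is the box $(i,j)$. Its \emph{top} is the box $(i+1,j+1)$, if that box lies in $P$. A \emph{notch} of a graded shape is a face which has no top and whose sides are not maximal.
\end{definition}

\subsection{Birational rowmotion and $Y$-systems}

Fix $\alpha,\omega>0$, and extend each $f\in\mathbb R_{>0}^P$ by $f(\widehat 0)=\alpha$ and $f(\widehat 1)=\omega$. The \emph{toggle} at $p\in P$ replaces $f(p)$ by
\[\frac1{f(p)}\cdot\frac{\sum_{q\lessdot p}f(q)}{\sum_{q\gtrdot p}1/f(q)}.\]
\emph{Birational rowmotion} $\rowB$ toggles every element once, from top to bottom. We say $P$ is \emph{periodic} if some positive power of $\rowB$ is the identity for all $\alpha$ and $\omega$. Tropicalizing gives \emph{rowmotion} $\row$ on the set $\PP^\ell(P)$ of order-preserving maps $P\to\{0,\ldots,\ell\}$. For $\ell=1$ this acts on order ideals, and $\row(I)$ is the ideal generated by the minimal elements of $P\setminus I$.

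The \emph{weight} of an edge $p\lessdot q$ is $w(p,q)\coloneqq f(p)/f(q)$. Toggling $p$ exchanges the total weight of the edges below $p$ with that of the edges above $p$. For graded $P$, let $W_i$ be the total weight of the edges from rank $i-1$ to rank $i$. Then toggling all of rank $i$ exchanges $W_i$ and $W_{i+1}$.

The ratios between labels of equal rank evolve by themselves, independently of $\alpha$ and $\omega$. Together with $\alpha$ and the $W_i$ they determine $f$. So a graded poset is periodic exactly when these ratios are; this reduction is due to Grinberg and Roby~\cite{GR1}. In particular, \emph{adjoining or deleting a greatest element does not affect whether a graded poset is periodic}. Neither does passing to the dual poset, which reverses the dynamics.

\begin{thm}\label{thm:known}
Rectangles, staircases, shifted staircases, trapezoids, and symmetric hooks are periodic.
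\end{thm}

The first three cases are proved in~\cite{GR2}, the fourth in~\cite{JL}, and the last in~\cite{GR1}.

For graded $P$ it is convenient to set $\alpha=\omega=1$ and to toggle the even and odd ranks alternately. This gives the recurrence
\begin{equation}\label{eq:f}
f_p(t-1)\,f_p(t+1)=\frac{\sum_{q\lessdot p}f_q(t)}{\sum_{q\gtrdot p}1/f_q(t)},
\end{equation}
where $f_p(t)$ is defined for $t\equiv r(p)\bmod 2$. The labelings $p\mapsto f_p(2s-r(p))$, for $s\in\mathbb Z$, form an orbit of $\rowB$. So~\eqref{eq:f} is periodic if $P$ is.

For a face $u=(i,j)$ of a graded shape, set $Y_u\coloneqq f_{(i+1,j)}/f_{(i,j+1)}$. Every two-term sum in~\eqref{eq:f} is a monomial times some $1+Y_u$. Suppose the shape has no notch, and let $\Lambda\subseteq\mathbb Z^2$ be its set of faces. Dividing the equations for the two sides of $u$ gives the \emph{$Y$-system on $\Lambda$}:
\begin{equation}\label{eq:Y}
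Y_u(t-1)\,Y_u(t+1)=\frac{\prod_{u'=(i,j\pm1)\in\Lambda}\,(1+Y_{u'}(t))}{\prod_{u'=(i\pm1,j)\in\Lambda}\,(1+1/Y_{u'}(t))}.
\end{equation}
For a rectangle this is the system whose periodicity was proved by Volkov~\cite{Vol}; the link to rowmotion is attributed to Glick and Grinberg in~\cite{JL}. The system makes sense for any finite $\Lambda$. It respects the symmetries of the square, provided that we invert every $Y_u$ when rows and columns are exchanged.

\subsection{Zeros, poles, and cancellations}

Consider either~\eqref{eq:f} for a graded shape, or~\eqref{eq:Y}. The variables at two consecutive times form a \emph{chart}. Take the chart at times $0,1$ as affine coordinates on complex projective space $\mathbb P^n$. Then every chart generates the function field of $\mathbb P^n$.

Call a prime divisor of $\mathbb P^n$ \emph{interior} if it is not one of the $n+1$ coordinate hyperplanes. Fix an interior divisor $E$, and let $\nu$ denote order of vanishing along~$E$. We say that $G$ is a \emph{unit} if $\nu(G)=0$, and write $G\equiv G'$ if $\nu(G-G')>0$.

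\begin{lemma}\label{lem:form}
Let $z_1,\ldots,z_n$ be any chart, let $\partial_p\coloneqq z_p\,\partial/\partial z_p$, and let $G,H$ be nonzero rational functions with $G\equiv H\equiv0$.
\begin{enumerate}
\item If some $\partial_pG$ is a unit, then $\nu(G)=1$.
\item No minor $\partial_pG\,\partial_qH-\partial_qG\,\partial_pH$ is a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
Charts are related by steps $z_p\mapsto g/z_p$ with $g$ independent of $z_p$. So the form $\Omega=\bigwedge_p d\log z_p$ is the same in all charts up to sign, and it has order $0$ along $E$. A wedge product of logarithmic differentials has at most a simple pole along $E$. Replacing $d\log z_p$ by $d\log G$ multiplies $\Omega$ by $\partial_pG/G$, which gives~(1). Also replacing $d\log z_q$ by $d\log H$ multiplies $\Omega$ by the minor divided by $GH$, which gives~(2).
\end{proof}

We say that $u$ \emph{cancels} at time $t$ if $Y_u(t)\equiv-1$. The $Y_u$ in a chart are multiplicatively independent monomials. Hence Lemma~\ref{lem:form} shows that \emph{each chart contains at most one cancellation, and $\nu(1+Y_u(t))=1$ at a cancellation}.

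Now suppose that the recurrence has even period $N$. Let $C_u$, $Z_u$, and $Z'_u$ count the cancellations, zeros, and poles of $Y_u(t)$, with multiplicity, over all $t$ modulo $N$ and all interior divisors $E$, each weighted by $\deg E$.

\begin{lemma}\label{lem:count}
We have $C_u>Z_u$ and $C_u>Z'_u$ for every $u$.
\end{lemma}

\begin{proof}
The functions $Y_u(t)$ and $1+Y_u(t)$ have the same poles. So the three counts would be equal if we included the coordinate hyperplanes. There is no cancellation along a coordinate hyperplane, because $Y_u(t)$ is a subtraction-free expression in the coordinates. But in the initial chart $Y_u$ is a nonconstant monomial, so it has both a zero and a pole along coordinate hyperplanes.
\end{proof}

\section{Gradings and comparability graphs}\label{sec:general}

\subsection{Periodic posets are graded}

We first linearize rowmotion. The sum of all edge weights (the superpotential of~\cite{GP1}) is a proper function on $\mathbb R_{>0}^P$, so it has a minimum. At the minimum, the total weight below each $p\in P$ equals the total weight above $p$; call this number $\varphi(p)$. In other words the weights form a positive flow, and the labeling is fixed by every toggle. Define $P\times P$ matrices $U$ and $D$, whose only nonzero entries are
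\[U_{pq}\coloneqq w(p,q)/\varphi(p),\qquad D_{qp}\coloneqq w(p,q)/\varphi(q)\qquad(p\lessdot q).\]
In logarithmic coordinates the derivative $g\mapsto g'$ of $\rowB$ at such a labeling satisfies $g'+g=Dg+Ug'$. Since $U$ is nilpotent, its characteristic polynomial is
\[\chi(z)=\det(1+z-zU-D).\]
If $(\rowB)^N$ is the identity, then every root of $\chi$ is an $N$th root of unity.

\begin{thm}\label{thm:graded}
A connected periodic poset is graded.
\end{thm}

\begin{proof}
Let $P$ be connected and not graded. Let $h-1$ be the largest size of a chain of $P$, and set $\zeta\coloneqq e^{\pi\mathrm i/h}$. We show that $\chi(\zeta^2)$ is never zero, but tends to zero as $\varepsilon\coloneqq\alpha/\omega\to0$. If $P$ were periodic, then only finitely many polynomials $\chi$ could occur, so this proves the theorem.

We have $|\chi(\zeta^2)|=|\det H|$, where $H\coloneqq2\cos(\pi/h)-\zeta U-\zeta^{-1}D$. This operator is self-adjoint for $\langle g,g'\rangle=\sum_p\varphi(p)g(p)\overline{g'(p)}$, and its eigenvalues have absolute value at most $4$.

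For a maximal chain $C=(p_1\lessdot\cdots\lessdot p_{m-1})$ of $P$, let $\theta(C)>0$ be the product of its $m$ edge weights in $\widehat P$, divided by $\prod_i\varphi(p_i)$. Because the weights form a flow, the weight of any edge is the sum of $\theta(C)$ over the chains through it. Therefore $\langle Hg,g\rangle=\sum_C\theta(C)H_C(g)$, where
\[H_C(g)=2\cos(\pi/h)\sum_i|g_i|^2-2\operatorname{Re}\sum_ig_{i+1}\overline{g_i},\qquad g_i\coloneqq\zeta^ig(p_i).\]
A path with $m-1$ vertices has simple largest eigenvalue $2\cos(\pi/m)$, with eigenvector $\sin(\pi i/m)$. So $H_C$ is positive definite on $\mathbb C^C$ if $m<h$. If $m=h$ it is positive semidefinite, with kernel spanned by a nowhere zero vector.

Suppose $\langle Hg,g\rangle=0$. Then $g$ vanishes on the chains with $m<h$, and there is at least one of these. Moreover, if $g$ vanishes at an element of any maximal chain, then it vanishes on that chain. By connectivity $g=0$. Thus $H$ is positive definite.

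Next take $g(p)=\zeta^{-i}\sin(\pi i/h)$, where $i$ is the largest size of a chain with top $p$. Then $H_C(g)=0$ whenever $m=h$. The edge weights along any maximal chain have product $\varepsilon$. For $\varepsilon<1$, looking at the lightest edge gives $\theta(C)\le\varepsilon^{1/(h-1)}$ whenever $m<h$. Looking at the heaviest edge of a longest chain gives $\langle g,g\rangle\ge\varepsilon^{1/h}\sin^2(\pi/h)$. So the least eigenvalue of $H$ tends to zero, and so does $\det H$.
\end{proof}

The semidefiniteness of $H$ is an instance of the bound of Haagerup and de la Harpe~\cite{HH} on the numerical radius of a nilpotent contraction. The linearization also disposes of one shape which escapes the arguments of Section~\ref{sec:shapes}.

\begin{example}\label{ex:sporadic}
If $P$ is graded, then conjugating by a diagonal matrix gives $\chi(z^2)=z^{\#P}\det(z+z^{-1}-U-D)$. So if $P$ is also periodic, the eigenvalues of $U+D$ are algebraic integers. For the ordinary shape $(5,4,2,2,1)$, with $\alpha=3456$ and $\omega=1$, every toggle fixes the labeling
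\[\begin{matrix}288&48&12&4&2\\48&24&12&4\\12&12\\4&4\\2\end{matrix}\]
Restrict $U+D$ to the functions which are antisymmetric under transposition. These are determined by their values on the six boxes above the diagonal. The Hasse diagram on those boxes has a unique perfect matching, with edges $(1,2)\lessdot(1,3)$, $(1,4)\lessdot(1,5)$, and $(2,3)\lessdot(2,4)$. The products $U_{pq}D_{qp}$ on these edges are $\frac23$, $\frac23$, and $\frac34$. So the restriction has determinant $-\frac13$, and this shape is not periodic.
\end{example}

\subsection{Comparability graphs}

We use two known facts. First, call $A\subseteq P$ \emph{autonomous} if each element outside $A$ has the same order relation to all elements of $A$. Posets with isomorphic comparability graphs are related by repeatedly dualizing autonomous subsets~\cite{DPW}.

Second, in the coordinates $g(p)\coloneqq f(p)/\sum_{q\lessdot p}f(q)$, birational rowmotion applies the \emph{antichain toggles}
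\[g(p)\mapsto\frac{\omega/\alpha}{\sum_{C\ni p}\prod_{q\in C}g(q)}\]
from bottom to top, where $C$ runs over maximal chains of $P$. This is a theorem of Joseph and Roby~\cite{JR}. Its tropicalization~\cite{Jos} identifies $\PP^\ell(P)$ with the $g\in\mathbb N^P$ whose chain sums are at most $\ell$. The toggle then replaces $g(p)$ by $\ell$ minus the largest chain sum through $p$. If $g$ corresponds to $T\in\PP^\ell(P)$, then $\sum_pg(p)=\ddeg(\row(T))$, where
\[\ddeg(T)\coloneqq\sum_{p\in P}\Big(\min_{q\gtrdot p}T(q)-T(p)\Big),\qquad T(\widehat1)=\ell.\]

\begin{thm}\label{thm:com}
Let $P$ and $Q$ be graded posets with $\com(P)\simeq\com(Q)$. Then $\rowB$ has the same order for $P$ and for $Q$. For each $\ell\ge1$ there is a bijection between the $\row$-orbits of $\PP^\ell(P)$ and those of $\PP^\ell(Q)$ which preserves the size of an orbit and the sum of $\ddeg$ over it.
\end{thm}

\begin{proof}
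Maximal chains are maximal cliques of the comparability graph, so gradedness is a comparability invariant. We may therefore assume that $Q$ arises from $P$ by dualizing an autonomous subset $A$. Then $A$ is graded, with ranks $A_1,\ldots,A_k$.

Let $M$ be the sum of $\prod_{q\in C}g(q)$ over the maximal chains $C$ of $A$, and let $M_p$ be the part of this sum with $p\in C$. The toggles outside $A$ depend on $g|_A$ only through $M$. The toggle at $p\in A$ is $g(p)\mapsto\gamma/M_p$, where $\gamma$ depends only on $g|_{P\setminus A}$. Put
\[m_i\coloneqq\Big(\sum_{p\in A_i}1/g(p)\Big)^{-1},\qquad\xi(p)\coloneqq g(p)/m_i\quad(p\in A_i),\qquad\kappa\coloneqq\frac M{m_1\cdots m_k}.\]
Note that $\kappa$ is a function of $\xi$. Toggling $A_i$ sends $m_i$ to $\gamma/M$ and $M$ to $\gamma/m_i$, so it preserves $\kappa$. For $p\in A_i$ it sends $\xi(p)$ to $M/M_p$, which is again a function of $\xi$. Thus it induces an involution on the vectors $\xi$.

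Compute rowmotion along a linear extension of $P$ in which $A_1,\ldots,A_k$ are consecutive. Writing $\eta=(m_1,\ldots,m_k,g|_{P\setminus A})$, it takes the form
\[(\xi,\eta)\mapsto(\rho(\xi),\Phi_\kappa(\eta)).\]
Here $\rho$ preserves $\kappa$, and $\Phi_\kappa$ replaces $(m_1,\ldots,m_k)$ by $(\gamma/M,m_1,\ldots,m_{k-1})$. In $Q$ the ranks of $A$ are toggled in the opposite order. So, after reversing the list of the $m_i$, rowmotion for $Q$ is $(\xi,\eta)\mapsto(\rho^{-1}(\xi),\Phi_\kappa(\eta))$. Every point has the same period under these two maps.

All of this tropicalizes. The conditions defining $\PP^\ell$ involve $g|_A$ only through $M$ and the inequalities $m_i\ge0$, so reversing the $m_i$ is a period-preserving bijection $\PP^\ell(P)\to\PP^\ell(Q)$. It also preserves the orbit average of $\sum_pg(p)$. Indeed, $\rho$ and $\rho^{-1}$ have the same orbits, and all the $m_i$ have the same average along an orbit. Hence $P$ and $Q$ have equally many orbits with any given size and sum.
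\end{proof}

\begin{cor}\label{cor:com}
If $\com(P)\simeq\com(Q)$ and $P$ is periodic, then $Q$ is periodic with the same order.
\end{cor}

\begin{proof}
Apply Theorems~\ref{thm:graded} and~\ref{thm:com} to each connected component.
\end{proof}

For $\ell=1$, Hopkins~\cite[Proposition~4.10]{Hop} proved the statement about orbits in Theorem~\ref{thm:com} without assuming gradedness. (See Pechenik~\cite[\S5]{Pec} for a related result about order ideals of $P\times[c]$.) For larger $\ell$ the assumption cannot be dropped.

\begin{thm}\label{thm:counter}
Let $A=[2]+[3]$ and $B=[2]+[4]$, and set
\[P=A\oplus A\oplus B\oplus B\oplus[200],\qquad Q=A\oplus B\oplus A\oplus B\oplus[200].\]
Then $\com(P)\simeq\com(Q)$. Every $\row$-orbit of $\PP^2(P)$ has at most $251$ elements, but some $\row$-orbit of $\PP^2(Q)$ has more than $400$.
\end{thm}

\begin{proof}
The comparability graph of an ordinal sum does not depend on the order of the summands. To describe rowmotion, say that a summand with largest chain sum $M$ \emph{holds $M$ tokens}. There are two tokens in all, and those not held are \emph{free}. Record each chain $[a]$ of a summand as a ring $(g_0,g_1,\ldots,g_a)$ with $a+1$ slots, where $g_0\coloneqq M-g_1-\cdots-g_a$. One step of rowmotion treats the summands from bottom to top. By the formula for antichain toggles, it does the following to each:
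\begin{itemize}
\item add the number of free tokens to slot $0$ of every ring;
\item rotate every ring forward by one slot;
\item subtract from every slot $0$ the least of their entries, and free that many tokens.
\end{itemize}
So the tokens circulate through the summands, spending $200$ steps in $[200]$.

Consider an empty summand whose two rings have coprime sizes $m$ and $n$, and let $N=mn$. A token entering alone at step $0$ is freed at step $N-1$. Suppose a second token enters at step $\delta\ge0$, and let $\sigma(\delta)$ be the time between the two exits. If $\delta\ge N$, or if $m$ or $n$ divides $\delta$, then $\sigma(\delta)=\delta$. Otherwise let $T_1,T_2\in(0,N)$ have residues $(0,\delta)$ and $(\delta,0)$ modulo $(m,n)$. If $T_1+T_2=\delta$, then again $\sigma(\delta)=\delta$. If instead $T_1+T_2=N+\delta$, then the exits occur at steps $T_1-1$ and $T_2-1$, so $\sigma(\delta)=|T_1-T_2|$. In that case the two numbers attached to $\sigma(\delta)$ are $N-\min(T_1,T_2)$ and $\max(T_1,T_2)$, with sum $N+\sigma(\delta)$ and difference $\delta$. So $\sigma$ is an involution. The ring sizes are $(3,4)$ for $A$ and $(3,5)$ for $B$, and we find
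\[\sigma_A(1)=5,\qquad\sigma_B(5)=5,\qquad\sigma_B(1)=4.\]

Let $X_\delta$ be the state with one token at the top of $[200]$ and the other $\delta$ places below it. If $\delta\le125$, then starting from $X_\delta$ both tokens cross the four small summands before either one returns to them. After between $201$ and $251$ steps we reach $X_{\delta'}$, where $\delta'$ is obtained from $\delta$ by applying the four involutions. For $P$ we have $\delta'=\delta$. For $Q$ we have $1\mapsto5\mapsto5\mapsto1\mapsto4$, so the orbit of $X_1$ needs at least two such rounds to close.

It remains to see that every orbit for $P$ contains an $X_\delta$ with $\delta\le125$. A nonempty small summand frees a token within $N$ steps. So, if tokens leave in order of arrival, each is absent from $[200]$ for at most $109$ steps at a time. Hence every orbit contains some $X_\delta$. If $\delta>125$, then the leading token crosses the small summands alone, and after $\delta$ steps we reach $X_{251-\delta}$.
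\end{proof}

\section{Periodic shapes}\label{sec:shapes}

\begin{thm}\label{thm:main}
An ordinary shape is periodic if and only if it is a rectangle, a rectangle with its last box removed, a staircase, or a symmetric hook. A shifted shape is periodic if and only if it is a trapezoid, a shape $(n,n-1)$, or a shifted staircase with at most two of its last boxes removed.
\end{thm}

We first treat graded shapes without a notch, and then those with one.

\subsection{The $Y$-system on an octagon}

An \emph{octagon} is a finite set $\Lambda\subseteq\mathbb Z^2$, connected by horizontal and vertical unit steps, which is cut out by upper and lower bounds on $i$, $j$, $i+j$, and $i-j$. We call its elements \emph{cells}. Up to the symmetries of the square, we call $\Lambda$ \emph{triangular} if it is a staircase, and \emph{trapezoidal} if each row is obtained from the previous one by removing a cell from both ends.

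\begin{thm}\label{thm:octagon}
The $Y$-system on an octagon is periodic if and only if the octagon is rectangular, triangular, or trapezoidal.
\end{thm}

These three kinds of octagon are the face sets of rectangles, staircases, and trapezoids, so Theorem~\ref{thm:known} gives one direction. For the other, let $\Lambda$ be an octagon which is not rectangular.

A \emph{border} is a first or last row or column having at least two cells. A \emph{tail} of a cell $u$ is a diagonally adjacent cell which shares exactly one neighbor with $u$ in $\Lambda$. That neighbor \emph{carries} the tail. From one row to the next the left and right ends move by at most one, convexly and concavely respectively. It follows that every cell has one of seven types, shown here with an example:
\[\begin{array}{lcc}
\text{type}&\text{neighbors}&\text{tails}\\\hline
\text{inner (i)}&4&0\\
\text{flat (f)}&3&0\\
\text{right corner (r)}&2&0\\
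\text{obtuse corner (o)}&2&1\\
\text{step (s)}&2&2\\
\text{acute corner (a)}&1&1\\
\text{point (p)}&1&2
\end{array}\qquad\qquad
\begin{matrix}
&&\mathrm o&\mathrm f&\mathrm r\\
&\mathrm s&\mathrm i&\mathrm i&\mathrm f\\
\mathrm p&\mathrm i&\mathrm i&\mathrm i&\mathrm f\\
&\mathrm s&\mathrm i&\mathrm i&\mathrm f\\
&&\mathrm s&\mathrm i&\mathrm f\\
&&&\mathrm s&\mathrm f\\
&&&&\mathrm a
\end{matrix}\]
The corners are the ends of the borders, and the flat cells are the other cells of the borders. A right corner belongs to two borders.

Fix an interior divisor. Let $y_u(t)\coloneqq\nu(Y_u(t))$, and let $c_u(t)$ be $1$ or $0$ according as $u$ cancels at time $t$ or not. Then~\eqref{eq:Y} gives
\begin{equation}\label{eq:y}
y_u(t-1)+y_u(t+1)=\sum_{\text{horizontal}}\big(\min(y_{u'},0)+c_{u'}\big)+\sum_{\text{vertical}}\big(\max(y_{u'},0)-c_{u'}\big),
\end{equation}
where the sums are over the neighbors $u'$ of $u$, at time $t$.

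Call a chart \emph{quiet} if all of its variables are units. The initial chart is quiet, and the charts stay quiet until a cancellation occurs. So, shifting time, suppose that the chart at times $-1,0$ is quiet and that $u$ cancels at time $0$.

As long as the horizontal neighbors of $u$ are zeros and its vertical neighbors are poles, the right side of~\eqref{eq:Y} is $\equiv1$. So $u$ cancels at every second time, and no other cell can cancel. Applying~\eqref{eq:y} gives the following \emph{short patterns}, after which the chart is quiet again:
\[\begin{array}{llll}
\text{type of }u&\text{cancellation times}&|y|\text{ at each neighbor}&|y|\text{ at each tail}\\
&&\text{(times $1,3,\ldots$)}&\text{(times $2,4,\ldots$)}\\\hline
\text{i, f, r}&0,2&1&\\
\text{s, a}&0,2,4&1,1&1\\
\text{p}&0,2,4,6&1,2,1&1,1
\end{array}\]
Horizontal neighbors and the tails they carry get zeros, while vertical neighbors and the tails they carry get poles. All other variables remain units. (At a diagonal cell which is not a tail, the two contributions to~\eqref{eq:y} are opposite.)

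An obtuse corner behaves differently. Consider a border, which by symmetry we take to be the first row. Write $a_0,\ldots,a_L$ for its cells and $b_x$ for the cell below position $x$, and use the same letters for their variables. We say that $a_0$ \emph{launches a run} at time $0$ if it cancels at time $0$, and the nonunits at times $0,1$ are exactly these: simple poles $b_{-1}(0)$ and $b_0(1)$, when those cells exist, and a simple zero $b_1(0)$ if $b_0$ does not exist.

\begin{lemma}\label{lem:run}
If $a_0$ launches a run at time $0$, then the next cancellation is that of $a_L$ at time $L+2$. The nonunits at times $2,\ldots,L+2$ are simple poles $b_x(x+1)$, for those cells $b_1,\ldots,b_{L+1}$ which exist, and a simple zero $b_{L-1}(L+2)$ if $b_L$ does not exist.
\end{lemma}

\begin{proof}
These orders follow from~\eqref{eq:y} until the next cancellation. Set $a_{L+1}=0$. We claim that
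\[1+a_{x+1}(x+1)+a_x(x+2)\equiv0\qquad(0\le x\le L).\]
The denominator of~\eqref{eq:Y} for $a_x$ at time $x+1$ is $\equiv1$, since $b_x(x+1)$ is a pole or is absent. For $x=0$ we get $a_0(0)a_0(2)\equiv1+a_1(1)$, as required. Suppose the claim holds for some $x<L$. By Lemma~\ref{lem:form}(2), this vanishing trinomial excludes any cancellation at times $x+1$ and $x+2$. Then
\[a_{x+1}(x+1)\,a_{x+1}(x+3)\equiv(1+a_x(x+2))(1+a_{x+2}(x+2))\]
gives the claim for $x+1$. For $x=L$ the claim is the asserted cancellation.
\end{proof}

Let $T=L+2$ be the time of arrival. Equations~\eqref{eq:Y} and~\eqref{eq:y} determine what happens next.
\begin{itemize}
\item If $a_L$ is a right corner, then the only nonunit at times $T,T+1$ is the simple zero $a_{L-1}(T+1)$. So $a_L$ launches a run along its other border at time $T$.
\item If $a_L$ is acute, then $a_{L-1}(T+1)$ is a double zero, $a_L$ cancels again at time $T+2$, and $b_{L-1}(T+2)$ is a simple zero. Everything is a unit at time $T+3$. So $a_L$ launches a run back along the same border at time $T+2$.
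\item If $a_L$ is obtuse, then $a_{L-1}(T+1)$ is a simple zero and $b_L(T+1)$ is a simple pole. Then $a_L$ cancels again at time $T+2$, and the chart at times $T+2,T+3$ is quiet.
\end{itemize}
Reversing time in the last case shows that an obtuse corner which cancels in a quiet chart launches a run two time units later. We have now described the entire history of every interior divisor: it consists of quiet stretches, short patterns, and sequences of runs between obtuse corners.

\begin{proof}[Proof of Theorem~\ref{thm:octagon}]
Suppose that $\Lambda$ is periodic and not rectangular. Count over one period and over all interior divisors, with weights as in Lemma~\ref{lem:count}. Let $m_u$ be the number of short patterns at $u$, and let $k_\beta$ be the number of runs along the border $\beta$, in either direction. Group together the borders which are linked by right corners. Then $k_\beta$ is constant on each group.

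Assume first that every group contains an obtuse corner. Let $\mu$ be the least of the numbers
\[\tfrac12m_u\ \ (u\text{ inner}),\qquad m_u\ \ (u\text{ flat or a step}),\qquad2m_u\ \ (u\text{ a point}),\qquad k_\beta.\]
We attribute each zero and pole to a cell which \emph{supplies} it. Those in a short pattern at $u$ are supplied by $u$. In a run, the pole at $b_x$ for $0<x<L$ is supplied by $a_x$. The others are supplied by the corner at which they arise. By the description above, a corner of $\beta$ supplies at least $k_\beta$ to each neighbor and each tail, and an obtuse corner supplies $2k_\beta$ to the neighbor carrying its tail. (Each reflection at an acute corner involves two runs.) Consequently:
\begin{enumerate}
\item[(i)] every cell supplies at least $\mu$ to each of its neighbors and tails;
\item[(ii)] if $u$ is in neither the first nor the last row, then each horizontal neighbor $u'$ supplies at least $2\mu$ to $u$.
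\end{enumerate}
To see (ii), note that $u'$ is inner, or is a flat cell of a vertical border $\beta$ and supplies $m_{u'}+k_\beta$, or is a step, point, or obtuse corner with a tail carried by $u$.

Choose a cell $u$ at which the minimum $\mu$ is attained. If the minimum is some $k_\beta$, choose an obtuse corner in the group of $\beta$. By symmetry we may assume that $u$ lies in the first row if it is flat or obtuse, and that its neighbor is horizontal if it is a point.
\begin{itemize}
\item If $u$ is inner, then $C_u=4\mu\le Z_u$ by (ii).
\item If $u$ is a point, then $C_u=2\mu\le Z_u$ by (ii).
\item If $u$ is flat, then $C_u=2\mu\le Z_u$ by (i).
\item If $u$ is a step, then $C_u=3\mu$ and its horizontal neighbor supplies at least $2\mu$ zeros. If $u$ is obtuse, then $C_u=2\mu$ and its horizontal neighbor supplies at least $\mu$ zeros. In both cases $u$ has a tail $u''$ carried by its vertical neighbor. Then $u$ is a tail of $u''$ carried by a horizontal neighbor of $u''$, so $u''$ supplies at least $\mu$ further zeros.
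\end{itemize}
In every case $C_u\le Z_u$, contradicting Lemma~\ref{lem:count}.

So some group has no obtuse corner. It is not a closed cycle, since $\Lambda$ is not rectangular, so both of its ends are acute. Say that it begins at the left end of the first row. Then each row starts one place to the right of the previous row. If the right end of the first row is acute, then $\Lambda$ is trapezoidal. Otherwise the group continues down the last column. It cannot continue along the last row, whose left end would be obtuse. So the last row is a single cell of the last column, and $\Lambda$ is triangular.
\end{proof}

\subsection{Shapes with a notch}

\begin{prop}\label{prop:notch}
A graded shape with a notch is not periodic unless it is a symmetric hook.
\end{prop}

Let $P$ be a graded shape, not a symmetric hook, with a notch $S=(i,j)$. Put $b_s\coloneqq(i,j+s)$ and $b'_s\coloneqq(i+s,j)$. Then $b_k$ and $b'_k$ are maximal for some $k\ge2$, and $j\ge i+k$ if $P$ is shifted. Let $K\ne S$ be the lowest face: it is $(1,1)$ if $P$ is ordinary and $(1,2)$ if $P$ is shifted.

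This time we do not determine the entire history of a divisor. Instead we bound the effect of an arbitrary cancellation, and follow the cancellations at $S$ just long enough to find one extra zero or pole.

Fix an interior divisor for the recurrence~\eqref{eq:f}, and let $v_p(t)\coloneqq\nu(f_p(t))$. Thus $v=0$ at $\widehat0$ and $\widehat1$, and
\begin{equation}\label{eq:v}
v_p(t-1)+v_p(t+1)=\min_{q\lessdot p}v_q(t)+\max_{q\gtrdot p}v_q(t)+\epsilon,
\end{equation}
where $\epsilon$ is $1$ if $p$ is the top of a face cancelling at time $t$, is $-1$ if $p$ is the bottom of such a face, and is $0$ otherwise. In each chart the $W_\rho$ are a permutation of the initial ones, which are Laurent polynomials. So $\nu(W_\rho)\ge0$. Call an edge \emph{heavy} in a chart if its weight has smaller order than the sum $W_\rho$ containing it.

\begin{lemma}\label{lem:heavy}
Suppose that $u$ cancels in some chart, and that $W_\rho$ has a heavy edge in this chart. Then the heavy edges of $W_\rho$ are two edges joining the sides of $u$ to a common element of $\widehat P$, and their weights have order $\nu(W_\rho)-1$.
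\end{lemma}

\begin{proof}
Call the edges of least order in $W_\rho$ \emph{leading}. Let $G\equiv0$ be $W_\rho$ divided by the weight of one of them. Suppose that $p\in P$ is an endpoint of a leading edge but not a side of $u$. Apply Lemma~\ref{lem:form}(2) to $G$ and $1+Y_u$, with $q$ a side of $u$: it shows that $\partial_pG$ is not a unit. At most two edges of $W_\rho$ meet $p$, so there are two, both are leading, and their other endpoints are the sides of a cancelling face. That face must be $u$.

It follows that all leading edges join a side of $u$ to one common element. There are two of them because $G\equiv0$. Finally $\partial_qG$ is a unit, so $\nu(G)=1$ by Lemma~\ref{lem:form}(1). Hence only the leading edges are heavy.
\end{proof}

The \emph{row line} consists of the faces $(i,y)\ne K$ with $y\le j$, and the \emph{column line} consists of the faces $(x,j)\ne K$ with $x\le i$. A \emph{visit} to a face $u$ of the row line is a zero of some $Y_u(t)$. For the column line it is a pole.

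\begin{lemma}\label{lem:local}
Suppose that a face $u$ of one of the lines cancels at time $t$. Then every $W_\rho$ is a unit. Moreover:
\begin{enumerate}
\item If $u\ne S$, then each neighbor of $u$ in that line is visited at time $t-1$ or $t+1$.
\item If $u=S$, then the only nonzero value of $v$ at times $t-1,t,t+1$ is a single $-1$ at the box $(i,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=(x,y)$. If $x\ge2$, then $P$ contains $(x-1,y+1)\lessdot(x,y+1)\lessdot(x,y+2)$. If $x=1$, then it contains $(2,y-1)\lessdot(2,y)\lessdot(3,y)$, since $u\ne K$. So some maximal chain of $\widehat P$ passes through a side of $u$ and, by Lemma~\ref{lem:heavy}, has no heavy edge. Its weights have product $1$. Hence these weights and all the $W_\rho$ are units, and $v=0$ on the sides of $u$.

In both charts containing time $t$, the function $v$ therefore weakly decreases going up any edge, except possibly those joining the sides of $u$ to its top or bottom. If $u\ne S$, then $u$ has a top. By~\eqref{eq:v}, the two values of $v$ at the top have sum at least $1$, and the two values at the bottom have sum at most $-1$. The other upper covers of the sides have $v\le0$, and the other lower covers have $v\ge0$. This gives~(1).

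Let $u=S$. Every box other than $(i,j)$ can be reached from $\widehat0$ or from a side of $S$, and can reach $\widehat1$, by going up along edges which avoid $(i,j)$. So $v=0$ at those boxes. At $(i,j)$ we have $v\le0$, and~\eqref{eq:v} says that its two values have sum $-1$.
\end{proof}

Call a cancellation of $S$ at time $t$ \emph{forward} if this $-1$ occurs at time $t+1$, and \emph{backward} otherwise. Our arguments are symmetric under reversing time, so whatever follows a forward cancellation occurs in mirror image before a backward one.

Let $S$ have a forward cancellation at time $t_S$. By \emph{sweep $s$} we mean the values at the boxes $(x,y)$ at the times $t_S+2s+(i+j+1)-(x+y)$. Each sweep is obtained from the previous one by applying~\eqref{eq:v} from top to bottom. Let $t_K$ be the time at which sweep $k+1$ reaches the sides of $K$.

Let $\Sigma=\{(x,j+k):i_0\le x\le i\}$, where $i_0$ is least such that rows $i_0,\ldots,i$ all end in column $j+k$. Likewise let $\Sigma'=\{(i+k,y):j_0\le y\le j\}$, where $j_0$ is least such that columns $j_0,\ldots,j$ all end in row $i+k$. There is one exception: in the \emph{diagonal case}, where $P$ is shifted and $j=i+k$, we set $\Sigma'=\{b'_1,\ldots,b'_k\}$ and $j_0=j$. Both $\Sigma$ and $\Sigma'$ are chains and order filters. Let $I$ be the order ideal generated by their least elements.

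\begin{lemma}\label{lem:sweep}
The first cancellation after time $t_S$ is that of $K$ at time $t_K$. At all times up to $t_K$, sweep $k+1+s$ agrees with $\one_{\row^s(I)}$ for $s\ge0$.
\end{lemma}

\begin{proof}
Start from the chart at times $t_S,t_S+1$, and solve~\eqref{eq:v} with $\epsilon=0$. The sweeps of this solution are
\[-\one_{\{(i,j)\}},\quad-\one_{\{b_1,b'_1\}},\quad\ldots,\quad-\one_{\{b_{k-1},b'_{k-1}\}},\quad-\one_{\Sigma\cup\Sigma'},\quad\one_I\]
for $s=0,1,\ldots,k+1$, except that in the diagonal case sweep $k-1$ has a further $-1$ at $(j-1,j-1)$. Indeed, the value $-1$ climbs the two arms, and at their ends it spreads down to $\Sigma$ and $\Sigma'$. In the next sweep the least elements of $\Sigma$ and $\Sigma'$ get the value $1$, which spreads to everything below them. Away from the box $(1,1)$, equation~\eqref{eq:v} acts on indicator functions of order ideals by combinatorial toggles, which gives the later sweeps.

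This solution agrees with $v$ up to the next cancellation. So we may use it to test, by induction, for a cancellation at each time $t>t_S$. As the $W_\rho$ are units, an edge $p\lessdot q$ is heavy exactly when $v_p<v_q$.

There is no cancellation at time $t_S+1$, since $S$ cancels at time $t_S$. For $t_S+2\le t\le t_S+k+2$, the edges going up from $b_s$ and $b'_s$ are heavy in the chart at times $t-1,t$, where $s=\min(t-t_S-1,k)$. Since $k\ge2$, Lemma~\ref{lem:heavy} excludes a cancellation.

For $t_S+k+3\le t\le t_K$, this chart contains some rank $\rho$ from sweep $k+1$ and rank $\rho-1$ from sweep $k$. The heavy edges between these ranks are those starting in $\Sigma\cup\Sigma'$ and those ending in $I$, and there is at least one. If $u$ cancels at time $t$, then by Lemma~\ref{lem:heavy} and parity they are exactly the two edges going up from the bottom of $u$. No element of $\Sigma\cup\Sigma'$ has two upper covers. So both sides of $u$ lie in $I$, and each has only one lower cover. This forces $u=K$ and $t=t_K$. Conversely, at time $t_K$ the sum $W_\rho$ consists of two heavy edges, so $K$ does cancel.
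\end{proof}

\begin{lemma}\label{lem:extra}
Suppose $P$ is not the ordinary shape $(5,4,2,2,1)$. Then there are a line, a face $u$ in it, and $d>0$, depending only on $P$ and $S$, with the following properties. After a forward cancellation at time $t_S$, the face $u$ is visited at time $t'=t_S+d$, and no face of the line cancels at times $t'\pm1$. Either this visit has multiplicity two, or there is no backward cancellation at time $t_S+2d$.
\end{lemma}

\begin{proof}
Any visit in sweep $k+1$ or $k+2$ with $t'<t_K$ will do. Indeed, by Lemma~\ref{lem:sweep} only $K$ can cancel at times $t'\pm1$. By the mirror image of that lemma, a backward cancellation at time $t_S+2d$ would be the first cancellation after $t'$, whereas the first one is at $K$.

If $j_0<j$, then sweep $k+1$ visits the face $(i_0,j)$ of the column line. If $i_0<i$, then it visits the face $(i,j_0)$ of the row line. So assume that $i_0=i$ and $j_0=j$.

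At time $t_K+1$ nothing cancels. At that time $v$ still agrees with the functions $\one_{\row^s(I)}$, except that it is larger by $1$ at the top of $K$ and is $0$ at the bottom of $K$. When $t'\ge t_K$, we will exclude the backward cancellation by showing that $v$ is not symmetric about time $t'$.

\smallskip\emph{Shifted shapes.} Put $m=i+2$ in the diagonal case and $m=i+k+1$ otherwise, so that $m\le j$. Then $\row(I)$ is generated by $(m,m)$ and, if $i\ge2$, by $(1,j+k+1)$. So sweep $k+2$ visits the face $(i,m)$ of the row line, at time $t'=t_K+5-i-m$. Two cases have $t'\ge t_K$.
\begin{itemize}
\item If $(i,m)=(1,4)$, then $t'=t_K$. The values of $v_{(2,3)}$ at times $t'-1$ and $t'+1$ are $1$ and $2$.
\item If $(i,m)=(1,3)$, then $t'=t_K+1$ and the visit has multiplicity two. At time $t'+1$ the edge $(1,2)\lessdot(2,2)$ is heavy, so only $K$ can cancel.
\end{itemize}

\smallskip\emph{Ordinary shapes.} By transposing, assume that $i\le j$, so that $j\ge2$. Then $\row(I)$ is generated by $(i+k+1,1)$ and, if $i\ge2$, by $(1,j+k+1)$.
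\begin{itemize}
\item Let $i=1$. At time $t'=t_K+1$ we have $v_{(2,2)}=1$ and $v_{(1,3)}=0$, which is a visit to the face $(1,2)$ of the row line. The values of $v_{(1,2)}$ at times $t'-1$ and $t'+1$ are $1$ and $0$. At time $t'+1$ the edge $(1,2)\lessdot(2,2)$ is heavy, so by parity only $K$ can cancel.
\item Let $i\ge2$ and $j\ge3$. Sweep $k+2$ visits the face $(1,j)$ of the column line at time $t'=t_K+3-j$, so only $j=3$ remains. In that case the first row of $P$ has $j+k+1$ or $j+k+2$ boxes, by gradedness. Either way the first row of $\row^3(I)$ has exactly three boxes. So the values of $v_{(1,6)}$ at times $t'-2$ and $t'+2$ are $1$ and $0$.
\item Let $i=j=2$. Then $P=(k+3,k+2,2^k,1)$, and $k\ge3$ by hypothesis. Sweep $k+2$ is $1$ at $(2,2)$ and at the boxes of rank at least two in the first row and column, and is $0$ elsewhere. Until the next cancellation, the following four sweeps are
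\[\one_{\{b_1,b'_1\}},\quad-\one_{\{(2,2),b_1,b'_1\}},\quad-\one_{\{b_1,b'_1,b_2,b'_2\}},\quad-\one_{\{b_2,b'_2,b_3,b'_3\}}.\]
In the charts ending at times $t_K+2$ and $t_K+3$, some $W_\rho$ has four heavy edges. In the chart ending at time $t_K+3+s$, for $s=1,2,3$, the edges going up from $b_s$ and $b'_s$ are heavy. So nothing cancels at times $t_K+1,\ldots,t_K+6$. Sweep $k+4$ visits the face $(1,2)$ of the column line at time $t'=t_K+5$. The values of $v_{b_2}$ at times $t'-2$ and $t'+2$ are $0$ and $-1$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:notch}]
Suppose $P$ is periodic. By Example~\ref{ex:sporadic} we may apply Lemma~\ref{lem:extra}. List the faces of its line in order as $u_1,\ldots,u_n=S$. Let $C_x$ and $V_x$ count the cancellations of $u_x$ and the visits to $u_x$, as in Lemma~\ref{lem:count}. Give a visit to $u_x$ the value $x$. We show that each cancellation of $u_x$ accounts for value at least $x$.

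For $x<n$, the cancellation takes half of each visit provided by Lemma~\ref{lem:local}(1). This has value $\frac12(x-1)+\frac12(x+1)=x$. No visit is overused, because at most one face cancels just before it and at most one just after it.

A cancellation of $S$ takes the whole visit to $u_{n-1}$ provided by Lemma~\ref{lem:local}(2), if $n>1$. By Lemma~\ref{lem:sweep}, no other cancellation is adjacent in time to this visit. It also takes one visit provided by Lemma~\ref{lem:extra} or its mirror image, and that lemma ensures that this visit is not used twice. The total value is at least $(n-1)+1$.

Hence $\sum_xxV_x\ge\sum_xxC_x$, contradicting Lemma~\ref{lem:count}.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed shapes arise from those in Theorem~\ref{thm:known} by adjoining or deleting greatest elements, so they are periodic.

Conversely, let $P$ be a periodic shape which is neither a chain nor a symmetric hook. By Theorem~\ref{thm:graded} and Proposition~\ref{prop:notch}, it is graded and has no notch. So its maximal boxes are consecutive on an antidiagonal $i+j=s$. If $P$ has $a$ rows and $b$ columns, it therefore consists of all boxes with $i\le a$, $j\le b$, and $i+j\le s$. Its faces form the octagon
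\[\Lambda=\{(i,j):1\le i<a,\ 1\le j<b,\ i+j<s\},\]
with the further condition $i<j$ if $P$ is shifted. We apply Theorem~\ref{thm:octagon}.

Let $P$ be ordinary. Either $\Lambda$ is rectangular and $s\ge a+b-1$, or $\Lambda$ is triangular and $a=b=s-1$. So $P$ is a rectangle, a rectangle with its last box removed, or a staircase.

Let $P$ be shifted. If $\Lambda$ has one row, then $P$ is $(b,b-2)$, $(b,b-1)$, or $(3,2,1)$. Otherwise $\Lambda$ is not rectangular. If it is trapezoidal, then $s=b+1$ and $P$ is a trapezoid. If it is triangular, then $a\ge b-1$ and $s\ge2b-2$, so $P$ is a shifted staircase with at most two boxes removed.
\end{proof}

\begin{remark}
Apart from the hooks, and up to greatest elements, every periodic shape belongs to a family with a product formula for its order polynomial, as the heuristic of~\cite{Hop2} would suggest. The converse fails at the birational level. The ordinary shapes $(n,n-1,\ldots,n-k+1)$ have such product formulas (see~\cite{Hop2}), but they are not periodic when $3\le k<n$.
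\end{remark}

\begin{remark}
Problem~\ref{prob:main} remains open for arbitrary graded posets. Also, Theorem~\ref{thm:main} concerns birational rowmotion, and infinite order need not survive tropicalization. We do not know whether the order of $\row$ on $\PP^\ell(P)$ is unbounded in $\ell$ for every shape outside our list.
\end{remark}

\end{document}
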